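# DARBOUX TRANSFORMATIONS AND ADJOINT CONSTRAINTS OF ARBITRARY ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraints $L^\dagger R+RL=0$ on matrix evolution operators are considered, where $R$ is a fixed differential operator of any order with invertible leading coefficient. The constraints that Darboux transformations can preserve for general $L$ are classified. They are those of order at most one, which include the multicomponent CKP and BKP reductions, and exactly four more if the variable $x$ may also be transformed. In every other case a generic $L$ has no nontrivial transformation preserving the constraint. All transformations of order zero that carry $R$ into a differential operator are found in closed form.

## 1. Introduction

A Darboux transformation produces solutions of a reduced integrable system only if it respects the reduction. Many reductions relate a linear operator $L$ to its adjoint through a fixed operator $R$. Nimmo [1] posed the problem of preserving such a constraint by binary transformations when $R$ is a matrix differential operator. He solved it for $R=A$ and $R=A\partial$, where $\partial=\partial/\partial x$ and $A$ is Hermitian or skew-Hermitian, with $A_x=0$ in the second case. Transformations of this kind have since been iterated and adapted to constrained hierarchies; see, for example, [2, 3].

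To see what can happen at higher order, take the real operator
$$L=\partial_t+f\partial^3,\qquad L^\dagger\partial^3+\partial^3L=0.$$
If $L(\theta)=0$, then $\phi=-\theta_{xxx}$ solves the adjoint equation, and $\phi\theta$ is the $x$-derivative of $\Omega=\frac12\theta_x^2-\theta\theta_{xx}$. The binary transformation $1-\theta\Omega^{-1}\partial^{-1}\phi$ gives a new differential operator. Its constraint, however, has $\partial^3+4u\partial+2u_x$ in place of $\partial^3$, where $2u$ is the Schwarzian derivative of
$$X=x-2\theta/\theta_x .$$
The original constraint returns when $X$ is taken as the independent variable. For $R=\partial^4$ we shall see that no such repair exists.

We settle the problem for every time-independent $R$ with invertible leading coefficient, of any order and matrix size.

- Constraints of order at most one are preserved.
- Four further types are preserved after a change of variable. Their normal forms are the real scalar $\partial^2$, the complex scalar $\partial^2$, the real scalar $\partial^3$, and the real $2\times2$ operator $J\partial^2$, where $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.
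- For any other $R$ and generic $L$, no composition of Darboux transformations and their inverses preserves the constraint, even after a change of variable, unless it is multiplication by a matrix.

The last statement, Theorem 3, is the main result.

## 2. The structure of gauge transformations

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Functions take values in $\mathbb K$ and are analytic in the real variables $x,t$. All statements are local, and we pass to a smaller rectangle whenever necessary.

For a formal pseudodifferential operator $P$, let $P_+$ be its differential part and $P_-=P-P_+$. We write $P\psi$ for composition and $P(\psi)$ for the action on a function. Adjoints are given by $(a\partial^i)^\dagger=(-\partial)^ia^\dagger$ and $\partial_t^\dagger=-\partial_t$, and $P^{-\dagger}=(P^\dagger)^{-1}$. We study
$$L=\partial_t+B,\qquad B=\sum_{i=0}^n u_i\partial^i, \tag{1}$$
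with $N\times N$ coefficients. The sets $S$ and $S^\dagger$ consist of the matrices, with any number of columns, annihilated by $L$ and $L^\dagger$.

If $P$ is differential, then $b^\dagger P=P^\dagger(b)^\dagger+\partial Q$ for a differential operator $Q$. The Lagrange concomitant is $[b,a]_P=Q(a)$, and its $x$-derivative is $b^\dagger P(a)-P^\dagger(b)^\dagger a$. A sesquilinear differential expression whose $x$-derivative vanishes identically is zero, as its highest terms show. We use the standard identities
$$(Pa\partial^{-1}b^\dagger)_-=P(a)\partial^{-1}b^\dagger,\quad (a\partial^{-1}b^\dagger P)_-=a\partial^{-1}P^\dagger(b)^\dagger,\quad \partial^{-1}f_x\partial^{-1}=f\partial^{-1}-\partial^{-1}f. \tag{2}$$
They imply that, when $\Gamma_x=P^\dagger(b)^\dagger a$,
$$(\partial^{-1}b^\dagger Pa\partial^{-1})_-=(\Gamma+[b,a]_P)\partial^{-1}-\partial^{-1}\Gamma . \tag{3}$$

**Definition 1.** A *gauge operator* is an $N\times N$ pseudodifferential operator $H$ with invertible leading coefficient such that $H_-=a\partial^{-1}b^\dagger$ for some $N\times k$ matrices $a,b$. It is a *gauge transformation of $L$* if $HLH^{-1}-\partial_t$ is differential. It is *trivial* if it is multiplication by a matrix.

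Differential operators with invertible leading coefficient are gauge operators. So are their inverses, by variation of constants, and so are products of gauge operators, by (2). The class therefore contains the transformations of [1] and all their iterates.

Call the columns of $b$ *independent* if they are linearly independent over functions of $t$. For members of $S$ or $S^\dagger$ this is the same as independence over constants: apply $L$ or $L^\dagger$ to a shortest relation with one coefficient equal to $1$.

If $b$ has independent columns, its Wronskian matrix has full rank, so $a\partial^{-1}b^\dagger=0$ forces $a=0$. Thus $a\partial^{-1}b^\dagger$ behaves as a tensor product over functions of $t$. In particular, when both $a$ and $b$ have independent columns,
$$a'\partial^{-1}b^\dagger=a\partial^{-1}b'^\dagger\ \Longrightarrow\ a'=ae,\quad b'=be^\dagger\quad\text{for some } e=e(t). \tag{4}$$

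For $\theta\in S$ and $\phi\in S^\dagger$ the equations
$$\Omega_x=\phi^\dagger\theta,\qquad \Omega_t=-[\phi,\theta]_B$$
are compatible, and we call a solution a *potential* for $(\theta,\phi)$. The binary transformation built from a potential is well known [4, 5, 6]. We derive it in a way that also gives a converse.

Let $\theta,\phi$ be arbitrary $N\times k$ matrices and let $\Omega$ be invertible, with $\Omega_x=\phi^\dagger\theta$. Put
$$a=\theta\Omega^{-1},\qquad \chi=\phi\Omega^{-\dagger},\qquad G=1-a\partial^{-1}\phi^\dagger .$$
By (2), $\partial^{-1}\phi^\dagger(1+\theta\partial^{-1}\chi^\dagger)=\Omega\partial^{-1}\chi^\dagger$, and hence
$$G^{-1}=1+\theta\partial^{-1}\chi^\dagger . \tag{5}$$
Substitution in $GLG^{-1}=\partial_t-G_tG^{-1}+GBG^{-1}$ gives
$$(GLG^{-1})_-=\{L(\theta)-a(\Omega_t+[\phi,\theta]_B)\}\partial^{-1}\chi^\dagger-a\partial^{-1}L^\dagger(\phi)^\dagger G^{-1}. \tag{6}$$
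This vanishes if $\theta\in S$, $\phi\in S^\dagger$ and $\Omega$ is a potential.

Conversely, let $G=1-a\partial^{-1}\phi^\dagger$ be a gauge transformation and put $\tilde L=GLG^{-1}$. Take $k$ minimal, so that $a$ and $\phi$ have independent columns. The negative part of $\tilde LG=GL$ reads
$$\tilde L(a)\partial^{-1}\phi^\dagger=a\partial^{-1}L^\dagger(\phi)^\dagger .$$
By (4), $L^\dagger(\phi)=\phi e(t)$, and a $t$-dependent change of basis makes $\phi\in S^\dagger$.

Now take an invertible solution of $\Omega_x=\phi^\dagger a\Omega$ and set $\theta=a\Omega$, so that (5) holds. The same inversion can be applied to $G^{-1}$. Hence $k$ is minimal in (5) too, and $\theta,\chi$ have independent columns. The relation $LG^{-1}=G^{-1}\tilde L$ then gives $L(\theta)=\theta e'(t)$. Multiplying $\Omega$ and $\theta$ on the right by a function of $t$, we obtain $\theta\in S$. Finally, $\Omega_t+[\phi,\theta]_B$ is independent of $x$, and (6) forces it to vanish. We have proved the following.

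**Lemma 1.** *The gauge transformations of $L$ with $G_+=1$ are the operators*
$$G_{\theta,\phi}=1-\theta\Omega^{-1}\partial^{-1}\phi^\dagger ,$$
*where $\theta\in S$, $\phi\in S^\dagger$ and $\Omega$ is an invertible potential. They leave the order and leading coefficient of $B$ unchanged. Each has a representation in which $\theta,\phi,a,\chi$ all have independent columns.*

## 3. Binary transformations for general constraints

For an operator (1), the coefficient of $\partial_t$ in Nimmo's constraint $L^\dagger R^\dagger=RL$ gives $R^\dagger=-R$. To treat real symmetric $R$ without a factor $i$, we write the constraint as
$$L^\dagger R+RL=0,\qquad\text{where } R=r\partial^m+\cdots=\epsilon R^\dagger,\quad \epsilon=\pm1. \tag{7}$$
We abbreviate $[\ ,\ ]_R$ to $[\ ,\ ]$. Comparison of $x$-derivatives shows that $[b,a]^\dagger=-\epsilon[a,b]$.

In this section $R$ may depend on $t$ and is transformed along with $L$. Higher reductions in which $R$ is one of the unknowns go back to Date, Jimbo, Kashiwara and Miwa [7] and to Zakharov and Manakov [8]; see also [9]. For the Dirac equation, Bogdanov and Ferapontov [10] noted their invariance under binary transformations. The direct half of Theorem 1 is the corresponding fact for arbitrary operators (1).

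If $\theta\in S$, then $R^\dagger(\theta)\in S^\dagger$. Let $\Gamma$ be a potential for this pair and put $\Delta=\epsilon\Gamma^\dagger-\Gamma-[\theta,\theta]$. Then $\Delta_x=0$. After $\theta_t$ is replaced by $-B(\theta)$, $\Delta_t$ is a sesquilinear differential expression in $\theta$. Its $x$-derivative vanishes by a calculation that places no restriction on the $x$-derivatives of $\theta$. So $\Delta_t=0$ as well.

Since $\Delta^\dagger=-\epsilon\Delta$, adding the constant $\Delta/2$ to $\Gamma$ achieves
$$\epsilon\Gamma^\dagger-\Gamma=[\theta,\theta]. \tag{8}$$
We call such a $\Gamma$ a *normalized potential* for $\theta$. It is unique up to a constant matrix $e=\epsilon e^\dagger$.

Let $G=G_{\theta,\phi}$ be any binary transformation, with potential $\Omega$, and put $\tilde R=G^{-\dagger}RG^{-1}$. Then $\tilde L^\dagger\tilde R+\tilde R\tilde L=0$. From (2), (3), (5) and (8),
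$$\begin{aligned}\tilde R_-&=R(\theta)\partial^{-1}\chi^\dagger-\chi\partial^{-1}R^\dagger(\theta)^\dagger-\chi(\epsilon\Gamma^\dagger\partial^{-1}-\partial^{-1}\Gamma)\chi^\dagger\\ &=\epsilon\rho\,\partial^{-1}\chi^\dagger-\chi\partial^{-1}\rho^\dagger,\qquad\qquad \rho=R^\dagger(\theta)-\chi\Gamma^\dagger .\end{aligned} \tag{9}$$
The choice $\phi=R^\dagger(\theta)$, $\Omega=\Gamma$ gives $\rho=0$, so $\tilde R$ is differential. Denote this transformation by $G^R_\theta$.

Conversely, suppose that $\tilde R$ is differential and $r$ is invertible. Represent $G$ with independent columns. By (4) and (9), $\rho=\chi e^\dagger$ with $e=e(t)=\epsilon e^\dagger$. Putting $\Lambda=(\Gamma+e)\Omega^{-1}$, we get
$$R^\dagger(\theta)=\phi\Lambda^\dagger .$$
Then $(\Lambda\Omega)_x=\Gamma_x=\Lambda\Omega_x$, so $\Lambda_x=0$. Applying $L^\dagger$ to the displayed equation gives $\Lambda_t=0$. Thus $\Lambda$ is constant, and $\Lambda\Omega$ is a normalized potential for $\theta$.

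Constant changes of basis in $\theta$ and $\phi$ bring $\Lambda$ to the block form $\operatorname{diag}(1,0)$. In the corresponding blocks,
$$\theta=(\theta_1,\theta_2),\qquad \phi=(\phi_1,\phi_2),\qquad R^\dagger(\theta_1)=\phi_1,\qquad R(\theta_2)=0 .$$
If the second blocks are absent, then $G=G^R_\theta$.

Otherwise let $\kappa$ be an $N\times mN$ fundamental matrix of $R(\kappa)=0$. By (7), $L$ maps $\ker R$ into itself, so we may take $\kappa\in S$. Solve $R^\dagger(\theta_3)=\phi_2$. By (7) again, $L(\theta_3)=\kappa z(t)$, and subtracting $\kappa\int z\,dt$ makes $\theta_3\in S$.

For $\Theta=(\theta_1,\theta_2,\theta_3)$ we have $R^\dagger(\Theta)=(\phi_1,0,\phi_2)$. The freedom in (8) lets us take its normalized potential to be
$$\Gamma'=\begin{pmatrix}\Omega_{11}&\Omega_{12}&*\\0&0&\alpha\\ \Omega_{21}&\Omega_{22}&*\end{pmatrix},\qquad \alpha=\epsilon\Omega_{22}^\dagger-[\theta_2,\theta_3],$$
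where $\alpha$ is constant. The concomitant is nondegenerate on $\ker R$, because its matrix in terms of Cauchy data is block triangular with $\pm r$ on the antidiagonal. We can therefore arrange $\alpha=1$ by adding constant combinations of the columns of $\kappa$ to $\theta_3$.

Now $\Gamma'$ is invertible and $\Theta\Gamma'^{-1}=(a_1,*,a_2)$, where $(a_1,a_2)=\theta\Omega^{-1}$. The middle block multiplies the zero block of $R^\dagger(\Theta)$, so $G=G^R_\Theta$. This gives our first theorem.

**Theorem 1.** *Let $L$ satisfy (7), with $R$ of any order. If $\theta\in S$ has an invertible normalized potential $\Omega$, then*
$$G^R_\theta=1-\theta\Omega^{-1}\partial^{-1}R^\dagger(\theta)^\dagger$$
*takes $(L,R)$ to differential operators $(\tilde L,\tilde R)$ satisfying (7), with the same orders and leading coefficients.*

*Conversely, let $r$ be invertible. Every gauge transformation $H$ of order zero for which $H^{-\dagger}RH^{-1}$ is differential equals $gG^R_\theta$, for some invertible matrix $g$ and some $\theta\in S$.*

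## 4. Constraints that are preserved

From now on $R=\sum r_i(x)\partial^i$ is fixed and independent of $t$. Given a real function $X(x,t)$ with $X_x\ne0$, an invertible matrix $g(x,t)$ and a constant $\nu\neq0$, put
$$R'=\nu X_x\,g^\dagger\Big(\sum r_i(X)\partial_X^i\Big)g,\qquad \partial_X=X_x^{-1}\partial . \tag{10}$$
We say that $R'$ is *equivalent* to $R$. The adjoint of $P$ in the variables $(X,t)$ is $X_x^{-1}P^\dagger X_x$. Hence $\tilde L^\dagger R'+R'\tilde L=0$ exactly when $g\tilde Lg^{-1}$, written in these variables, satisfies the original constraint.

**Definition 2.** A gauge transformation $H$ of $L$ *preserves the constraint* if $\tilde L=HLH^{-1}$ satisfies (7). It does so *up to the change of variable $X$* if $\tilde L^\dagger R'+R'\tilde L=0$ for some $R'$ of the form (10).

The condition $H^\dagger RH=R$ used in [1] is sufficient for preservation, but we do not assume it.

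First let $R=r_1\partial+r_0$, where $r_1$ may be singular or zero. Here $[\theta,\theta]=\theta^\dagger r_1\theta$. Let $\Omega$ be an invertible normalized potential, and put
$$\Xi=\epsilon\Omega^\dagger=\Omega+\theta^\dagger r_1\theta,\qquad g=1-\theta\Xi^{-1}\theta^\dagger r_1 .$$
Then $\det g=\det(\Xi^{-1}\Omega)\neq0$ and $g\theta\Omega^{-1}=\theta\Xi^{-1}$, so
$$H=gG^R_\theta=1-\theta\Xi^{-1}\partial^{-1}\theta^\dagger R . \tag{11}$$
The operator $\partial^{-1}\theta^\dagger R\theta\partial^{-1}$ has no differential part, so by (3) it equals $\Xi\partial^{-1}-\partial^{-1}\Omega$. Consequently $H^{-1}=1+\theta\partial^{-1}\Omega^{-1}\theta^\dagger R$. Since $H^\dagger=1+R\theta\partial^{-1}\Omega^{-1}\theta^\dagger$, we obtain $H^\dagger R=RH^{-1}$.

Next, call $R$ *exceptional* if $r$ is invertible and $R$ belongs to one of the following types.

| $m$ | $N$ | $\mathbb K$ | $\epsilon$ | normal form |
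|---|---|---|---|---|
| 2 | 1 | $\mathbb R$ | $1$ | $\partial^2$ |
| 2 | 1 | $\mathbb C$ | $\pm1$ | $\partial^2$ |
| 2 | 2 | $\mathbb R$ | $-1$ | $J\partial^2$ |
| 3 | 1 | $\mathbb R$ | $-1$ | $\partial^3$ |

The normal forms are obtained by the classical Liouville transformation, in which $t$ may appear as a parameter. A scalar $g$ and a constant $\nu$ first make the leading coefficient equal to $A=1$ or $A=J$. For $m=3$, skew-adjointness then gives $\partial^3+4u\partial+2u_x$.

For $m=2$ we have $R=A\partial^2+r_1\partial+r_0$ with $r_1^\dagger=-\epsilon r_1$. The solution of $2Ah_x+r_1h=0$, $h(x_0)=1$, satisfies $h^\dagger Ah=A$. Hence $h^\dagger Rh=A\partial^2+r_0'$ with $r_0'^\dagger=\epsilon r_0'$. In the three listed cases this forces $r_0'=uA$ with $u$ real.

Let $\eta_1,\eta_2$ be real solutions of $\eta_{xx}+u\eta=0$ with Wronskian $1$, and put $X=\eta_2/\eta_1$. Then
$$\partial^2+u=X_x\,\eta_1^{-1}\partial_X^2\,\eta_1^{-1},\qquad \partial^3+4u\partial+2u_x=X_x\,\eta_1^{-2}\partial_X^3\,\eta_1^{-2},$$
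because in each equation both sides are monic and have the same kernel. The operator $\tilde R$ of Theorem 1 is of the same type as $R$, so the two are equivalent. We record both conclusions.

**Theorem 2.** *Let $L$ satisfy (7), and let $\theta\in S$ have an invertible normalized potential.*

*(a) If $m\le1$, the transformation (11) preserves the constraint.*

*(b) If $R$ is exceptional, $G^R_\theta$ preserves the constraint up to a change of variable.*

For $R=A$ and $R=A\partial$, formula (11) gives the transformations of Theorems 1 and 2 of [1]. It also covers variable $r_1$ and mixed constraints such as $\operatorname{diag}(J,\partial)$.

Nontrivial transformations exist whenever $n\geq1$ and $u_n$ and $r$ are invertible. The Cauchy–Kovalevskaya theorem supplies arbitrarily many independent solutions, and $R$ annihilates a space of them of dimension at most $mN$. So we can choose $\theta$ such that $R^\dagger(\theta)$ consists of two independent columns. Adding a large invertible constant $e=\epsilon e^\dagger$ makes $\Omega$ invertible, and then $G_\theta^R\neq1$.

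## 5. Constraints that are not preserved

Throughout this section $m\ge2$ and $r$ is invertible. The idea is that a gauge transformation is determined by finitely many functions of $x$ at one time, whereas the coefficients of $L$ can vary freely with $t$.

### 5.1 Generic operators

Let $L_0=\partial_t+B_0$ be any operator satisfying (7), for instance $\partial_t$. Split an arbitrary $N\times N$ matrix as $c=c_0+c_1$, with $c_j^\dagger=-\epsilon(-1)^jc_j$, and put
$$C=c_0+\tfrac12(c_1\partial+\partial c_1),\qquad L=L_0+CR. \tag{12}$$
Since $C^\dagger=-\epsilon C$, the operator $L$ also satisfies (7).

The fields below consist of quotients of real analytic functions. A matrix is said to lie in a field, or to generate it, when the real and imaginary parts of its entries do. Let $\mathcal B$ be generated over $\mathbb Q$ by the coefficients of $R$ and $B_0$ and all their derivatives. Let $f_1,\dots,f_d$ be the real components of $c$. We call $L$ *generic* if all the functions $\partial_t^j\partial^lf_i$ are algebraically independent over $\mathcal B$.

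Generic operators exist with $c$ arbitrarily small. Indeed, $\mathcal B$ is the fraction field of a countable ring of analytic functions, so there is a point at which no nonzero member of that ring vanishes. Choose the Taylor coefficients of the $f_i$ there to be rapidly decreasing and algebraically independent over the values of the ring.

A $\partial$-field is a field closed under $\partial$, and $F\langle c\rangle$ is the $\partial$-field generated by $F$ and $c$. We use three standard facts [11, Ch. II].

- The functions satisfying an algebraic differential equation in $x$ over $F$ form a $\partial$-field. They are called $\partial$-algebraic over $F$, and they include all functions of $t$.
- Differential transcendence degree is additive in towers.
- An extension with $d$ generators has differential transcendence degree at most $d$, with equality only if the generators satisfy no differential relation.

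Let $F\supset\mathcal B$ be a $\partial$-field of finite differential transcendence degree $\delta$, such that $\partial_tF\subset F\langle c\rangle$. Put $F_0=F$ and $F_{j+1}=F_j\langle\partial_t^jc\rangle$, so that $\partial_tF_j\subset F_{j+1}$.

Suppose that the $\partial^lf_i$ satisfy a polynomial relation over $F$, and take one of least degree. Its $t$-derivative gives $\ell(c_t)\in F_1$, where $\ell$ is a linear differential form over $F_1$. This form is nonzero by minimality of the degree. Further differentiation gives $\ell(\partial_t^jc)\in F_j$ for every $j\ge1$.

Each step of the tower therefore has differential transcendence degree at most $d-1$. For generic $L$ the degree of $F_j$ over $\mathcal B$ is at least $jd$. Thus $jd\le\delta+j(d-1)$ for all $j$, which is impossible. So the $\partial^lf_i$ are algebraically independent over $F$. The successive $x$-derivatives of any nonzero linear form in them are then algebraically independent too, and we obtain:

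**Lemma 2.** *Let $L$ be generic and let $F$ be as above. If a linear form in the $\partial^lf_i$ with coefficients in $F$ is $\partial$-algebraic over $F$, then it vanishes identically in $c$.*

### 5.2 Symbols

We test whether a form vanishes identically by substituting $c=fE$. Here $f$ is an arbitrary real function and $E^\dagger=-\epsilon(-1)^jE$, with $j=0$ or $1$. Every matrix is a sum of two such $E$. In particular $E=r^{-1}$ is allowed, with $j+m$ odd.

Give a term $af^{(i)}\partial^p$ the weight $i+p$, and record the terms of top weight as a *symbol* $\sum a\lambda^i\xi^p$. The symbol of $C$ is $E\mu^j$, where $\mu=\xi+\lambda/2$. By Leibniz's rule, composing with $b\partial^q$ on the left multiplies the symbol on the left by $b(\xi+\lambda)^q$, expanded in decreasing powers of $\xi$. Composing on the right multiplies it on the right by $b\xi^q$.

For $P=w\partial^p+\cdots$ and $U=1+O(\partial^{-1})$, the symbol of $[P,CR]U$ is therefore
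$$\mu^j\xi^m\{(\xi+\lambda)^p\,wEr-\xi^p\,Erw\}. \tag{13}$$
Take $p=-s<0$ and $E=r^{-1}$. Since $m\geq2$, the coefficient of $\xi^{1-s}$ is
$$\binom{-s}{m-1}w\lambda^{m-1}\quad(j=0),\qquad \left\{\binom{-s}{m}+\frac12\binom{-s}{m-1}\right\}w\lambda^{m}\quad(j=1).$$
Neither numerical factor is zero, because $\left|\binom{-s}{m}\right|\ge\left|\binom{-s}{m-1}\right|>0$. This proves:

**Lemma 3.** *If $P\ne0$ has order $-s<0$ and $U=1+O(\partial^{-1})$, the coefficient of $\partial^{1-s}$ in $[P,CR]U$ does not vanish identically in $c$.*

### 5.3 The form of the transformation

Let $L$ be generic, and let a nontrivial $H$ preserve the constraint up to a change of variable. Then $L$ satisfies the constraint with both $R$ and $H^\dagger R'H$. Hence $W=R^{-1}H^\dagger R'H$ commutes with $L$, that is,
$$W_t=[W,B_0]+[W,CR]. \tag{14}$$

Let $F$ be the $\partial$-field generated over $\mathcal B$ by the coefficients of $W$. It lies in a finitely generated $\partial$-field extension, because $H$ and $R'$ are specified by finitely many functions. Also $\partial_tF\subset F\langle c\rangle$ by (14). By Lemma 2, a coefficient of $[W,CR]$ vanishes identically whenever the corresponding coefficient of $W_t$ is independent of $x$.

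Write $W=w\partial^p+\cdots$ with $w\neq0$. All coefficients of $[W,CR]$ above $\partial^p$ vanish identically, and we argue in four steps.

1. The coefficient of $\xi^{j+m+p}$ in (13) shows that $w$ commutes with every $Er$. So $w$ is scalar.
2. The coefficient of $\xi^{j+m+p-1}$ is then $p\lambda wEr$. Since $j+m-1>0$, this gives $p=0$.
3. For $f=1$ and $E=r^{-1}$, the operator $CR$ is monic of order $q=j+m$. The coefficient of $\partial^{q-1}$ in $[W,CR]$ is $-qw_x$, so $w_x=0$.
4. Now $[W,CR]=[W_-,CR]$. If $W_-\neq0$ had order $-s$, the coefficient of $\partial^{1-s}$ in $W_t$ would be $w_t$ or $0$. Both are independent of $x$, which contradicts Lemma 3.

Thus $W=w$, which is constant by (14), and $H$ has order zero. Absorb this constant and the leading coefficient of $H$ into (10). We may then assume that
$$H=G=1+v\partial^{-s}+\cdots,\qquad v\ne0,\qquad R'=\tilde R=G^{-\dagger}RG^{-1}.$$

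Since $GLG^{-1}$ is differential, $G_tG^{-1}=(GBG^{-1})_-$. Lemma 2 therefore applies to the $\partial$-field generated over $\mathcal B$ by the coefficients of $G$, which we call $F$ from now on.

If $s\ge2$, the coefficient of $\partial^{1-s}$ in $GBG^{-1}$ is zero. By Lemma 2 the same coefficient in
$$GCRG^{-1}=CR+[G_-,CR]G^{-1}$$
vanishes identically, contrary to Lemma 3. Hence $s=1$.

### 5.4 The obstruction

In the variables $(X,t)$, the time derivative itself satisfies the original constraint. Transforming it back, we find that $\partial_t+V$ satisfies the constraint with $\tilde R$, where
$$V=-(X_t/X_x)\,\partial+\gamma$$
for some matrix $\gamma$. The same is true of $\tilde L=\partial_t+(GBG^{-1})_+$. Their difference $D=(GBG^{-1})_+-V$ thus obeys $D^\dagger\tilde R+\tilde RD=0$, and it maps $\ker\tilde R$ into itself.

Divide on the right to get $D=D'\tilde R+D_0$, with $D_0$ of order less than $m$. If $\kappa$ is a fundamental matrix for $\tilde R$, then $D_0(\kappa)=\kappa e(t)$. The coefficients of $\tilde R$ lie in $F$, so $\kappa$ is $\partial$-algebraic over $F$. Inverting the Wronskian matrix of $\kappa$ shows that the coefficients of $D_0$ are $\partial$-algebraic over $F$.

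Put $Y=GCG^\dagger$, so that $GCRG^{-1}=Y\tilde R$. Then
$$D_0=Z-V+D_1,\qquad Z=(Y_-\tilde R)_+ ,$$
where $D_1$ is the remainder of $(GB_0G^{-1})_+$ and has coefficients in $F$. The operator $Z$ is linear in $c$. Lemma 2 now gives the following condition.

$(*)$ Identically in $c$, the operator $Z$ has order at most one and its coefficient of $\partial$ is a real scalar. If $X_t\equiv0$, that coefficient vanishes identically.

Write $Y_-=y_1\partial^{-1}+y_2\partial^{-2}+\cdots$. The symbol of $Y-C$ is
$$\mu^j\{(\xi+\lambda)^{-1}vE-\xi^{-1}Ev^\dagger\}.$$
Using $E^\dagger=-\epsilon(-1)^jE$, we find that the symbols of $y_1$ and $y_2$ are respectively
$$(-\lambda/2)^j\{vE+\epsilon(vE)^\dagger\}\qquad\text{and}\qquad-\lambda(-\lambda/2)^j\,vE . \tag{15}$$
In particular $y_2$ does not vanish identically.

Fix a point at which $v$ has a nonzero column $a$. Every matrix $ab^\dagger$ with $b\in\mathbb K^N$ is a sum of two matrices $vE$. Consider the real-linear map
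$$\sigma(b)=ab^\dagger+\epsilon\,ba^\dagger .$$
Its kernel consists of the vectors $za$ with $\bar z=-\epsilon z$. This kernel has real dimension $0$ if $\mathbb K=\mathbb R$ and $\epsilon=1$, and dimension $1$ otherwise.

Suppose first that $y_1$ vanishes identically. By (15), $\sigma=0$. Hence $N=1$, $\mathbb K=\mathbb R$ and $\epsilon=-1$, and so $m$ is odd. Now $Z=y_2r\partial^{m-2}+\cdots$, and $(*)$ forces $m=3$ and $X_t\not\equiv0$.

Suppose instead that $y_1$ does not vanish identically. Then $Z=y_1r\partial^{m-1}+\cdots$, and $(*)$ forces $m=2$ and $X_t\not\equiv0$. It also makes $y_1r$ a real scalar, so by (15) the image of $\sigma$ lies in $\mathbb Rr^{-1}$. Therefore
$$\dim_{\mathbb R}\mathbb K^N\le1+\dim_{\mathbb R}\ker\sigma .$$
This leaves only $N=1$, or $N=2$ with $\mathbb K=\mathbb R$ and $\epsilon=-1$.

The two alternatives give exactly the four rows of the table in Section 4, and we arrive at the main theorem.

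**Theorem 3.** *Let $R=\epsilon R^\dagger$ be independent of $t$, with order $m\ge2$ and invertible leading coefficient, and let $L$ in (12) be generic. If a nontrivial gauge transformation of $L$ preserves the constraint up to a change of variable $X$, then $R$ is exceptional and $X_t\not\equiv0$. In particular, no nontrivial gauge transformation of $L$ preserves the constraint itself.*

There are generic operators with $u_n=1$: take $B_0=\frac12(r^{-1}\partial^{m+1}+\partial^{m+1}r^{-1})R$. Theorems 2 and 3 therefore combine into a classification.

**Corollary.** *Let $R=\epsilon R^\dagger$ be independent of $t$, with invertible leading coefficient. Consider the operators (1) that satisfy (7) and have $n\ge1$ and $u_n$ invertible.*

*(a) All of them admit a nontrivial gauge transformation preserving the constraint if and only if $m\le1$.*

*(b) All of them admit one preserving it up to a change of variable if and only if $m\le1$ or $R$ is exceptional.*

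## 6. Examples

For the exceptional normal forms, take $L=\partial_t+CR$ with $C=-\epsilon C^\dagger$ of any order. These are the constrained operators that annihilate $1,x,\dots,x^{m-1}$. For them the change of variable can be found explicitly.

Let $G=G_\theta^R$, where $\phi=R^\dagger(\theta)$ has independent columns. If $\psi\in S$ and $\omega$ is a potential for $(\psi,\phi)$, then $\tilde\psi=\psi-\theta\Omega^{-1}\omega$ solves $\tilde L(\tilde\psi)=0$, as usual [4, 5]. Each side of $\tilde RG=G^{-\dagger}R$ is a differential operator plus a matrix times $\partial^{-1}\phi^\dagger$, and these two parts agree separately. It follows that
$$\tilde R(\tilde\psi)=R(\psi)-\chi(\omega+[\theta,\psi]).$$
When $R(\psi)=0$, equation (8) applied to $(\theta,\psi)$ allows the choice $\omega=-[\theta,\psi]$. Thus both $\tilde L$ and $\tilde R$ annihilate
$$\psi+\theta\Omega^{-1}[\theta,\psi],\qquad \psi=1,x,\dots,x^{m-1}. \tag{16}$$

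### 6.1 Operators of Dym type

Let $R=A\partial^2$ with $A=1$ or $J$. The scalar constraint belongs to Kupershmidt's $k=2$ hierarchy [12, 13], and the use of reciprocal transformations for that hierarchy is due to Oevel and Rogers [14].

Here $[\theta,\psi]=\theta^\dagger A\psi_x-\theta_x^\dagger A\psi$. The matrix $\Pi=\theta_x^\dagger A\theta-\Omega$ satisfies $\Pi_x=\theta_x^\dagger A\theta_x$ and $\Pi^\dagger=\epsilon\Pi$. When it is invertible, put
$$X=x-\theta\Pi^{-1}\theta^\dagger A,\qquad g=1-\theta\Pi^{-1}\theta_x^\dagger A .$$
In all three cases $X$ is a real scalar, and direct calculation gives $gA^{-1}g^\dagger=X_xA^{-1}$. The matrices (16) are $g^{-1}$ and $g^{-1}X$. Comparing kernels and leading coefficients, we get $\tilde R=X_xg^\dagger A\partial_X^2\,g$. So $g\tilde Lg^{-1}$ has the original form in the variables $(X,t)$.

For a single scalar solution, and for a real $2\times2$ solution with $A=J$, the new variables are respectively
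$$X=x-\frac{|\theta|^2}{\partial^{-1}(|\theta_x|^2)},\qquad X=x-\frac{\det\theta}{\partial^{-1}(\det\theta_x)},$$
with the integrals fixed by $\Pi$.

### 6.2 Operators of Kawamoto type

Let $R=\partial^3$ and let $\theta$ be a single real solution. Then $[\theta,\psi]=\theta\psi_{xx}-\theta_x\psi_x+\theta_{xx}\psi$, and (8) gives $\Omega=\frac12\theta_x^2-\theta\theta_{xx}$ without any integration.

With $X=x-2\theta/\theta_x$ we have $X_x=-2\Omega/\theta_x^2$, and the functions (16) are $-X^i/X_x$ for $i=0,1,2$. Hence $\tilde R=X_x^2\partial_X^3X_x$ and $g=X_x$. Solutions transform by
$$\Psi=X_x\psi+2\theta\omega/\theta_x^2,\qquad \omega_x=-\theta_{xxx}\psi .$$
In particular $\psi_t+f\psi_{xxx}=0$ becomes $\Psi_t+fX_x^3\Psi_{XXX}=0$, where $\Psi_t$ is taken at fixed $X$.

The transformation depends only on $\theta$. A common solution therefore transforms both members of the pair
$$L=\partial_y+q^3\partial^3,\qquad M=\partial_t+(\partial q^5\partial+p)\partial^3 ,$$
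which is a $(2+1)$-dimensional Lax pair of the type associated with Kawamoto's equation [15]. We obtain an auto-Bäcklund transformation of $[L,M]=0$ with $x\mapsto X$ and $q\mapsto qX_x$.

## 7. Conclusions

Binary transformations carry a constraint of any order into another constraint of the same order, and Theorem 1 lists all that do so when $r$ is invertible. Keeping the constraint fixed is much more restrictive. For general $L$ it is possible only at the CKP and BKP orders, or in four further cases if $x$ is transformed as well.

The results are local. Genericity cannot be omitted from Theorem 3, since $\partial$ preserves the constraint whenever $L$ and $R$ have constant coefficients. The classification does not cover higher-order constraints with singular leading coefficient, or gauge operators with singular leading coefficient. Both possibilities arise only for $N\ge2$.
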